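# Regeneration from Nil for links, graphs and cone manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a closed Nil 3-orbifold is a rescaled limit of hyperbolic cone manifolds if and only if its base has a corner reflector. The singular locus may be any link or trivalent graph. More generally, we deform Nil cone manifolds fibred over convex polygons, varying all their cone angles. Hyperbolic, Euclidean and spherical structures all occur, and we compute the leading terms of their transition locus and of the hyperbolic metric, lengths and volume. As an application, spherical cone structures on the Whitehead link fail to be rigid for cone angles exceeding π by an arbitrarily small amount.

## 1. Introduction

A *cone structure* on a pair $(M,\Sigma)$ is a metric on the closed 3-manifold $M$, glued from geodesic tetrahedra of constant curvature, with singular locus $\Sigma$. Circle components of $\Sigma$ count as edges. A family of cone structures *converges after rescaling* to a Nil structure if the developing maps, taken in the projective model and composed with suitable linear maps $\operatorname{diag}(a,a,b)$, converge on compact sets to the Nil developing map.

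### 1.1. Previous results

Porti [P1, Theorem A] considered closed Nil orbifolds whose singular locus is a *knot* transverse to the Seifert fibration. He constructed hyperbolic cone structures with angle $\alpha\in(\pi-\varepsilon,\pi)$ that converge to the orbifold after rescaling. (The statement needs an extra hypothesis; see Section 7.) He showed that the knot has length asymptotic to $l_0(\pi-\alpha)^{1/3}$ for some $l_0>0$, and computed $l_0$ in one example. His study of Dehn filling coefficients also gave spherical cone manifolds with large cone angles that are not locally rigid. To my knowledge this has remained the only general regeneration theorem for Nil.

Following Hodgson [H], Porti [P2] later treated cone manifolds fibred over a *hyperbolic* polygon with angles at most $\pi/2$. There the cone angles decrease with prescribed positive weights, and the limiting polygon minimizes a weighted perimeter. Regeneration from Sol and from Euclidean structures is treated in [HPS] and [PW].

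Weiss [W1, W2] proved that closed orientable hyperbolic cone manifolds with angles at most $\pi$ are locally parametrized by their cone angles, and are determined up to isometry by these angles and the pair $(M,\Sigma)$. He proved the same for spherical cone manifolds with angles at most $\pi$, unless $M$ has a Seifert fibration in which $\Sigma$ is a union of fibres. Flexible spherical examples are known that are Seifert fibred in this sense [Kol], or that have vertices (doubles of the polyhedra in [S]).

### 1.2. The classification

**Theorem 1.** *Let $\mathcal O$ be a closed Nil 3-orbifold with underlying space $M$ and singular locus $\Sigma$. The following are equivalent.*

1. *The base of $\mathcal O$ has a corner reflector. That is, it is one of $\ast333$, $\ast244$, $\ast236$, $3{\ast}3$, $4{\ast}2$, $\ast2222$, $2{\ast}22$.*
2. *$(M,\Sigma)$ has a hyperbolic cone structure.*
3. *The given Nil structure is the limit after rescaling of hyperbolic cone structures on $(M,\Sigma)$ whose angles tend to those of $\mathcal O$.*

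This follows from a theorem about cone manifolds, which we now set up.

### 1.3. Cone manifolds

Let $(M,\Sigma)$ underlie a closed orientable Seifert fibred orbifold (see [BS]). Assume that the base is a disc with mirror boundary, $n\ge1$ corners and at most one cone point. The orbifold only specifies the topology.

Number the sides cyclically, with corner $i$ between sides $i$ and $i+1$. The fibre $F_i$ over corner $i$ is an arc. Let $F_0$ be the fibre over the cone point, or a regular fibre if there is no cone point. An edge of $\Sigma$ is either *vertical* (one of the $F_i$) or *horizontal* (transverse to the fibres).

Let $\hat M\to M$ be the double cover, branched over the horizontal edges, that orients the fibres. It is a Seifert manifold over $S^2$. Let $q_i$ be the multiplicity of a lift of $F_i$, and let $e$ be half the Euler number of $\hat M$. **We assume $e\neq0$.**

*Vertical angles* are numbers $\vartheta=(\vartheta_0,\dots,\vartheta_n)$ with $\vartheta_i=2\pi$ if $F_i\not\subset\Sigma$, and $\vartheta_i\in(0,\infty)\setminus2\pi\mathbb Z$ otherwise. Put
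$$\beta_0=\frac{\vartheta_0}{q_0},\qquad \beta_i=\frac{\vartheta_i}{2q_i},\quad \psi_i=\pi-\beta_i\quad(i\ge1),\qquad K(\vartheta)=\beta_0-\sum_{i=1}^n\psi_i .$$
Fix $\vartheta^0$ with $K(\vartheta^0)=0$ and $\beta_1,\dots,\beta_n<\pi$.

A *weight* $w$ assigns a real number $w_E$ to each horizontal edge $E$. The fibre over an interior point of side $j$ is an arc with ends on horizontal edges $E,E'$, possibly equal. Put $h_j=w_E+w_{E'}$.

Call $w$ *admissible* if there is a convex Euclidean polygon $P(w)$ with the angles $\beta_1,\dots,\beta_n$ given by $\vartheta^0$, whose $j$-th side lies on a line at signed distance $h_j$ from a point $o$. If the base has a cone point, we require $o$ to be an interior cone point of $P(w)$ of angle $\beta_0$, and measure distances after developing into the plane. Otherwise $o$ is any point of the plane. The distance is positive when $o$ is on the inner side of the line. Constant positive weights are always admissible, and give the polygon circumscribed about a circle.

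Fix an admissible $w^0$. Let $P=P(w^0)$, with metric $g_P$ and area $A$, and put $p^0=(\vartheta^0,w^0)$. Let $N=(M,\,g_P+\omega^2)$ be a Nil cone structure over $P$, as defined and constructed in Section 2. It has horizontal angles $\pi$ and vertical angles $\vartheta^0$.

**Theorem 2.** *There are $\varepsilon>0$, a neighbourhood $U$ of $p^0$, and a continuous function $u_*:U\to[0,\varepsilon)$ that vanishes exactly where $K\le0$, with the following property. For $p=(\vartheta,w)\in U$, the vertical angles $\vartheta$ and horizontal angles $\pi-uw_E$ are realized on $(M,\Sigma)$ by:*

- *(a) a hyperbolic cone structure, if $u_*<u<\varepsilon$;*
- *(b) a Euclidean cone structure, if $u=u_*>0$;*
- *(c) a spherical cone structure, if $-u_*\le u<u_*$;*
- *(d) two non-isometric spherical cone structures, if $-u_*<u<0$. These tend to a common spherical cone structure as $u\downarrow-u_*$.*

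*As $(u,p)\to(0,p^0)$, all these structures converge to $N$ after rescaling. As $p\to p^0$ with $K>0$,*
$$u_*\sim\frac{2K^{3/2}}{3\sqrt3\,|e|\sqrt A}.$$

**Theorem 3.** *Let $C_u$ be the hyperbolic cone manifold of Theorem 2 for $p=p^0$, and put $\delta=(|e|u/A)^{1/3}$. As $u\to0^+$, $C_u$ is $(1+O(\delta))$-bi-Lipschitz to*
$$\big(M,\ \tfrac34\delta^2(g_P+\delta^2\omega^2)\big).$$
*An edge of length $L$ in $N$ has length $\frac{\sqrt3}2\delta L\,(1+O(\delta^2))$ in $C_u$ if it is horizontal, and $\frac{\sqrt3}2\delta^2L\,(1+O(\delta^2))$ if it is vertical. Moreover*
$$\operatorname{vol}C_u=\frac{3\sqrt3}{8}\,(A^2|e|)^{1/3}u^{4/3}\,\big(1+O(u^{2/3})\big).$$

The weights therefore select the limiting polygon. When there is no cone point, Minkowski's mixed area inequality says that $P$ minimizes $\sum h_jL_j/\sqrt{\text{area}}$ among convex polygons with its angles, where the $L_j$ are the side lengths. This is the Nil counterpart of the principle of [H, P2].

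Theorem 3 also evaluates Porti's constant. For $w\equiv1$ put $T=\sum_{i\ge1}\cot(\beta_i/2)$. Then $A=4T$ and the horizontal edges have total length $8T$ in $N$, so
$$l_0=2\sqrt3\,\big(2|e|T^2\big)^{1/3}.$$
The example in [P1, §9] has $T=1$ and $|e|=1/2$. The formula gives $2\sqrt3$, the value obtained there from the character variety.

**Corollary 4.** *For small $\kappa>0$ there is $u_*(\kappa)\sim4\kappa^{3/2}/(3\sqrt3)$ with the following property. For $\pi<\alpha<\pi+u_*$, the Whitehead link in $S^3$ has two non-isometric spherical cone structures with angles $(\alpha,\pi/2+\kappa)$. For $\alpha=\pi+u_*$ it has one near which the cone angles are not local coordinates.*

So the bound $\pi$ in Weiss's spherical theorems, both local and global, is sharp even for links with hyperbolic complement.

What is new beyond [P1] is the treatment of links and graphs, of non-orbifold angles and arbitrary convex polygons, and of independently varying angles, together with the classification, the explicit constants and Corollary 4. We do not study Dehn filling coefficients.

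**Method.** The idea that the Nil holonomy is the second-order part of a curve of rotation representations comes from [P1]; see also [G]. The use of weights comes from [P2], and projective rescaling is used as in [D]. The proof in [P1] relies on a smooth one-dimensional character variety. We instead build representations one corner at a time, reduce the closing condition to a scalar equation, and move the vertices of an affine triangulation of $N$.

## 2. The Nil cone manifold

Let $\mathrm{Nil}=\mathbb R^2\times\mathbb R$ with product
$$(y,z)(y',z')=\big(y+y',\,z+z'+\tfrac12\det(y,y')\big)$$
and metric $dx_1^2+dx_2^2+\big(dx_3-\frac12(x_1dx_2-x_2dx_1)\big)^2$. Its isometry group is $\mathrm{Nil}\rtimes O(2)$, where $O(2)\subset SO(3)$ by $B\mapsto\operatorname{diag}(B,\det B)$ [Sc]. All isometries are orientation-preserving *affine* maps of $\mathbb R^3$.

A *horizontal line* is an isometric image of the $x_1$-axis. The *support number* of an oriented horizontal line is the signed distance from $0\in\mathbb R^2$ to its projection, positive when $0$ is on the left.

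**The local model.** Near a lift of $F_i$ to $\hat M$ the model is
$$d\varrho^2+\varrho^2d\chi^2+(dx_3-\tfrac12\varrho^2d\chi)^2,\qquad\chi\in\mathbb R/\vartheta_i\mathbb Z,\tag{1}$$
modulo $(\chi,x_3)\mapsto(\chi+k_i\vartheta_i/q_i,\ x_3+\varphi/q_i)$. Here $k_i$ is prime to $q_i$, and $\varphi$ is the length of a regular fibre. For $i\ge1$ the covering involution $\iota$ acts by $(\chi,x_3)\mapsto(-\chi,-x_3)$.

A *Nil cone structure over $P$* is a metric $g_P+\omega^2$ on $M$ with these local models, where $\omega$ is a connection form for the circle action on $\hat M$ with $\iota^*\omega=-\omega$ and $d\omega=-d\,\mathrm{area}$. The base of $\hat M$ is here the double of $P$. Integrating the curvature gives
$$\varphi=A/|e|.\tag{2}$$

Such a structure exists. Define $\varphi$ by (2), extend the model forms to a connection form by a partition of unity, and average so that $\iota^*\omega=-\omega$. For one orientation of the base, $d\omega+d\,\mathrm{area}$ has integral zero. It vanishes near the special points, so it has a primitive that vanishes near them. Average this primitive and subtract it from $\omega$.

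We orient the fibres over the interior of $P$ by $\omega$, orient $P$ as above, and number its sides counterclockwise.

**The fundamental group.** Let $\Pi=\pi_1(M\setminus\Sigma)$. The preimage $V$ of a collar of $\partial P$ is a solid torus, whose complement is a solid torus with core $F_0$. An arc across the collar ending on side $j$ has as preimage a disc $D_j$, which meets $\Sigma$ twice and is bounded by a fibre. These discs cut $V$ into balls $V_i\supset F_i$. Put $\Pi_i=\pi_1(V_i\setminus\Sigma)$.

Choose a counterclockwise section $\ell$ of the fibration of $\partial V$, and use its arcs as base paths. Write $D_{n+1}$ for $D_1$ reached after a full turn. The group $\pi_1(D_j\setminus\Sigma)$ is free on two meridians $a_j,b_j$, positive for the counterclockwise direction of side $j$. Their product $a_jb_j=f$ is the positively oriented fibre.

By van Kampen's theorem, a representation of $\Pi$ consists of representations of the $\Pi_i$ that agree on $a_j,b_j$ for $2\le j\le n$, together with an image of $\ell$, subject to
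$$a_{n+1}=\ell a_1\ell^{-1},\qquad b_{n+1}=\ell b_1\ell^{-1}.\tag{3}$$
The meridian of $F_0$ is $c_0=\ell^{q_0}f^k$ for some integer $k$. If $F_0\not\subset\Sigma$, we must also impose $c_0=1$.

Let $\tilde N$ be the metric completion of the universal cover of $N\setminus\Sigma$. Let $\operatorname{dev}:\tilde N\to\mathrm{Nil}$ and $\operatorname{hol}$ be the developing map and holonomy, normalized so that $o$ develops to $0\in\mathbb R^2$ and $f$ points upward. Then:

- $\operatorname{hol}(f)$ is the vertical translation by $\varphi$.
- $\operatorname{hol}(\ell)$ is the screw motion about the $x_3$-axis with angle $\beta_0$ and translation $-k\varphi/q_0$.
- $\operatorname{hol}(a_j)$ and $\operatorname{hol}(b_j)$ are half-turns about oriented horizontal lines over the developed side $j$. These lines have support number $h_j$.

We remain free to compose $\operatorname{dev}$ with a screw motion about the $x_3$-axis.

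Finally, the signed distance along side $i$ from the foot of the perpendicular from $o$ to corner $i$ is $(h_{i+1}-h_i\cos\psi_i)/\sin\psi_i$, and symmetrically for side $i+1$. Since $A=\frac12\sum h_jL_j$,
$$A=\sum_{i=1}^n\frac{2h_ih_{i+1}-(h_i^2+h_{i+1}^2)\cos\psi_i}{2\sin\psi_i}.\tag{4}$$

## 3. Curves of rotations

For $v\in\mathbb R^3$, let $\exp(v)$ be the right-handed rotation through $|v|$ about $v$. Put $J=\operatorname{diag}(-1,-1,1)$. Let $\mathcal G$ be the group of germs at $(0,p^0)$ of real-analytic maps $g(r,p)\in SO(3)$ that are *symmetric*:
$$g(-r,p)=Jg(r,p)J .$$
We extend germs holomorphically in $r$.

For $g\in\mathcal G$, the rotation $g_0=g(0,p^0)$ commutes with $J$, so it lies in $O(2)$. Write $g=\exp(H+Ze_3)\,g_0$, where $H\in\mathbb R^2$ and $Z\in\mathbb R$ vanish at $(0,p^0)$. Then $H$ is odd in $r$ and $Z$ is even. Define
$$j(g)=\big(\partial_rH,\ \tfrac12\partial_r^2Z\big)\big|_{(0,p^0)}\cdot g_0\ \in\ \mathrm{Nil}\rtimes O(2).$$
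By the Campbell–Hausdorff formula, $j$ is a homomorphism. It depends only on $g(\cdot,p^0)$ modulo $r^3$.

**Axes.** Let $\nu(r,p)$ be an analytic unit vector with $\nu(-r,p)=-J\nu(r,p)$. Its azimuth $\theta$ is even in $r$ and its elevation $\kappa$ is odd. Hence
$$\nu=Ge_1,\qquad G=\exp(\theta e_3)\exp(-\kappa e_2)\in\mathcal G.\tag{5}$$
If $\alpha-\pi$ is odd in $r$, then $\exp(\alpha\nu)=G\exp(\alpha e_1)G^{-1}$ lies in $\mathcal G$. Its image under $j$ is the half-turn about the oriented line $j(G)(\mathbb Re_1)$. The projection of this line has direction $\nu(0,p^0)$, and
$$\text{its support number is }\ \partial_r(\nu\cdot e_3)(0,p^0).\tag{6}$$

**Constant curvature.** For real $s,\tau$ put $Y=(x_1,x_2,2sx_3)$ and
$$\mathsf m_{s,\tau}=\frac{|dY|^2}{1+\tau|Y|^2}-\frac{\tau\,(Y\cdot dY)^2}{(1+\tau|Y|^2)^2}.$$
For $s>0$ this is the projective model of curvature $\tau$, in which geodesics are straight lines. We regard $\mathbb R^3$ as the chart $x_0=1$ of projective space. Put
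$$Q_{s,\tau}(r)=(r-s)^2-\tau .$$

**Lemma 5.** *Each $g\in\mathcal G$ determines a germ $R(g)=R_{s,\tau,p}(g)\in GL_4(\mathbb R)$, analytic in $(s^2,\tau,p)$ at $(0,0,p^0)$, with the following properties.*

1. *$R(gg')=R(g)R(g')$, and $R_{0,0,p^0}(g)$ is the matrix of the affine map $j(g)$.*
2. *For $s>0$, $R(g)$ is an orientation-preserving isometry of $\mathsf m_{s,\tau}$.*
3. *If $s>0$ and $g(\cdot,p)$ is congruent modulo $Q_{s,\tau}$ to a constant $B\in SO(3)$, then $R(g)$ is the map $(x_0,Y)\mapsto(x_0,BY)$.*

*Proof.* Lift $g$ to a unit quaternion $\hat g$, and let $t^2=\tau\ne0$. Define $R(g)$ to be the map
$$x\mapsto\hat g(s+t)\,x\,\hat g(s-t)^{-1}$$
of the complexified quaternions, written in the coordinates $x=x_0+tY$. It is multiplicative in $g$, has determinant one, and preserves $x_0^2+\tau|Y|^2$. For constant $g_0\in O(2)$ it is $\operatorname{diag}(1,g_0)$.

Now let $g=\exp(v)$ with $v=H+Ze_3$. Write $v(s\pm t)=v^+\pm tv^-$, where $v^\pm$ are real-analytic in $(s,\tau,p)$. Then $R(g)$ is the exponential of the linear vector field
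$$\dot x_0=-\tau\,v^-\cdot Y,\qquad\dot Y=v^+\times Y+x_0v^- .$$
With $y=(x_1,x_2)$, this reads
$$\begin{aligned}
\dot x_0&=-\tau\,(H^-\cdot y+2sZ^-x_3),\\
\dot y&=x_0H^-+Z^+e_3\times y+2sx_3\,H^+\times e_3,\\
\dot x_3&=x_0\,\frac{Z^-}{2s}+\det\Big(\frac{H^+}{2s},\,y\Big).
\end{aligned}$$
The functions $H^+,Z^-$ are odd in $s$, and $H^-,Z^+$ are even. So all coefficients are real-analytic in $(s^2,\tau,p)$. At $(0,0,p^0)$ the field is
$$\dot x_0=0,\qquad\dot y=x_0H'(0),\qquad\dot x_3=\tfrac12x_0Z''(0)+\tfrac12\det(H'(0),y).$$
Its exponential is left multiplication by $j(g)$. This proves (1).

Statements (2) and (3) follow from the definition when $\tau\neq0$. When $\tau=0$, the map $R(g)$ is the Euclidean motion $Y\mapsto g(s)Y+2\hat g'(s)\hat g(s)^{-1}$, and both statements follow again. ∎

## 4. The representations

**Proposition 6.** *For a suitable normalization of $\operatorname{dev}$, there are a homomorphism $\rho:\Pi\to\mathcal G$ and an analytic germ $\mu(r,p)=r\Lambda(r^2,p)$ with the following properties.*

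1. *$j\circ\rho=\operatorname{hol}$.*
2. *$\Lambda(0,p)=-K(\vartheta)\,(1/|e|+o(1))$ as $p\to p^0$, and $\Lambda(r^2,p^0)=\varphi r^2+O(r^4)$.*
3. *Let $\tilde E\subset\tilde N$ be a suitably oriented lift of an edge $E$ of $\Sigma$, with positive meridian $m$. Then $\rho(m)=G\exp(\alpha v)G^{-1}$ for some $G\in\mathcal G$, where $(\alpha,v)=(\pi+\mu w_E,e_1)$ if $E$ is horizontal and $(\alpha,v)=(\vartheta_i,e_3)$ if $E=F_i$. The isometry $j(G)$ takes $\mathbb Rv$ to the oriented line containing $\operatorname{dev}\tilde E$.*
4. *Let $x\in\tilde N$ lie over a trivalent vertex. There is $G\in\mathcal G$ with $j(G)(0)=\operatorname{dev}x$ such that $G^{-1}\rho(\operatorname{Stab}x)G$ is generated by rotations that are analytic functions of $(\mu,p)$.*

*Proof.* We use the following identity twice. If $\hat T=\cos\frac\alpha2+\nu\sin\frac\alpha2$ with $\nu$ a unit vector, then
$$\operatorname{Re}\Big[\hat T^{-1}\big(\cos\tfrac\lambda2+e_3\sin\tfrac\lambda2\big)\Big]=\cos\tfrac\alpha2\cos\tfrac\lambda2+(\nu\cdot e_3)\sin\tfrac\alpha2\sin\tfrac\lambda2.\tag{7}$$

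**Step 1: a family at one corner.** Fix $i\ge1$, and identify $V_i$ fibrewise with the model neighbourhood of $F_i$. Two horizontal rays leave each end of $F_i$. Cutting along a disc transverse to the middle of $F_i$ gives
$$\Pi_i=\langle m_1,m_2,m_3,m_4,c\mid m_1m_2=c=m_3m_4\rangle,$$
with the extra relation $c=1$ if $F_i\not\subset\Sigma$. The $m_l$ are meridians of the four rays, and $c$ is a meridian of $F_i$.

Choose the model coordinates and generators so that $f$ translates upward and $c$ is positive for the upward direction. In the model, $m_1,m_2$ act by half-turns about horizontal lines through $0$, and $m_3,m_4$ by half-turns about horizontal lines through a point $de_3$.

Rescaling $\chi$ in (1) identifies the models for different values of $\vartheta_i$. For a horizontal meridian $m\in\Pi_i$, let $\nu_0(m)\in\mathbb R^2$ be the direction of its developed edge in the model, oriented so that $m$ is positive. It is analytic in $\vartheta_i$. We have $\nu_0(a_j)=\nu_0(b_j)$ for $j=i,i+1$, and the angle from $\nu_0(a_i)$ to $\nu_0(a_{i+1})$ is $\psi_i$.

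For now let $\mu$ be an independent variable. Put $\alpha_l=\pi+\mu w_l$, where $w_l$ is the weight of the edge with meridian $m_l$. Define
$$T_1=\exp\big(\alpha_1(\nu_0(m_1)\cos\kappa+e_3\sin\kappa)\big),\qquad T_2=T_1^{-1}\exp(\vartheta_ie_3).$$
We choose $\kappa$ so that $T_2$ is a rotation through $\alpha_2$ about a vector near $\nu_0(m_2)$. If $F_i\not\subset\Sigma$, then $w_1=w_2$ and we take $\kappa=0$. Otherwise, by (7), the condition is
$$\cos\tfrac{\alpha_1}2\cos\tfrac{\vartheta_i}2+\sin\kappa\,\sin\tfrac{\alpha_1}2\sin\tfrac{\vartheta_i}2=\pm\cos\tfrac{\alpha_2}2,$$
with a constant sign determined by the quaternion lifts at $\mu=0$. Since $\sin(\vartheta_i/2)\ne0$, this has a unique small solution $\kappa(\mu,p)$, which is analytic and odd in $\mu$. In both cases $T_l(-\mu)=JT_l(\mu)J$. Define $T_3,T_4$ in the same way.

For small $z$ we obtain a representation $\sigma^0(z,\mu,p)$ of $\Pi_i$:
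$$m_l\mapsto T_l\quad(l=1,2),\qquad m_l\mapsto\exp(ze_3)\,T_l\exp(-ze_3)\quad(l=3,4).$$
Every horizontal meridian $m$ is conjugate to some $m_l^{\pm1}$. So if $m$ belongs to the edge $E$, then
$$\sigma^0(m)=\exp\big((\pi+\mu w_E)\,\nu(m)\big),\tag{8}$$
where $\nu(m)$ is analytic, equals $\nu_0(m)$ at $z=\mu=0$, and changes to $-J\nu(m)$ when $\mu$ changes sign.

By construction, $\sigma^0(0,0,p)$ is the $O(2)$-part of the model holonomy. Also $j\circ\sigma^0(d\cdot r^2,0,p)$ is the full model holonomy at $p^0$.

**Step 2: making the axis of the fibre vertical.** Since $\sigma^0(0,0,p)(f)=1$, the symmetry in $\mu$ gives
$$\sigma^0(f)=\exp(\xi e_3+\mu\eta),$$
where $\xi\in\mathbb R$ and $\eta\in\mathbb R^2$ are analytic in $(z,\mu^2,p)$, and $\xi=0$ when $z=\mu=0$. The model holonomy of $f$ is translation by $\varphi$, so $d\cdot\partial_z\xi=\varphi\ne0$ at the base point. We may therefore use $\xi$ as a variable in place of $z$.

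Introduce variables $(r,\lambda)$ and set
$$\mu=r\lambda,\qquad\xi=\lambda\zeta,\qquad\text{where }\ \zeta^2+r^2|\eta|^2=1 .$$
By the implicit function theorem, the last equation has an analytic solution $\zeta(r^2,\lambda,p)$ that equals $1$ at $r=0$. Now $\sigma^0(f)$ is the rotation through $\lambda$ about the unit vector $\zeta e_3+r\eta$.

Let $S$ be the smallest rotation taking this vector to $e_3$. It is analytic, and symmetric in $r$. Put
$$G_i=\exp(\epsilon_ie_3)\,S,\qquad\sigma_i(r,\lambda,p)=G_i\,\sigma^0\,G_i^{-1},$$
where the analytic function $\epsilon_i(r^2,\lambda,p)$ will be chosen in Step 3. Then $\sigma_i$ is symmetric and
$$\sigma_i(f)=\exp(\lambda e_3).$$
Formula (8) holds for $\sigma_i$ with the axes $\nu_i(m)=G_i\nu(m)$.

**Step 3: gluing the corners.** Let $j\in\{i,i+1\}$, and let $w,w'$ be the weights of the edges with meridians $a_j,b_j$. At the base point, the lifts $\cos\frac\alpha2+\nu\sin\frac\alpha2$ of $\sigma_i(a_j)$ and $\sigma_i(b_j)$ are the same imaginary unit quaternion. By continuity their product is always $-(\cos\frac\lambda2+e_3\sin\frac\lambda2)$. So (7) gives
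$$\nu_i(a_j)\cdot e_3=\frac{\sin(r\lambda w'/2)+\sin(r\lambda w/2)\cos(\lambda/2)}{\cos(r\lambda w/2)\,\sin(\lambda/2)}=r\,\big(h_j+O(\lambda^2)\big),\tag{9}$$
which extends to $\lambda=0$ by continuity. The right side depends only on the disc $D_j$, and not on the corner from which it is computed.

Let $\theta_i(r^2,\lambda,p)$ be the azimuth of $\nu_i(a_{i+1})$ minus that of $\nu_i(a_i)$, on the branch with $\theta_i(0,0,p)=\psi_i$. Choose $\epsilon_i$ so that $\nu_i(a_i)$ has azimuth $\theta_1+\dots+\theta_{i-1}$. By (9), $\nu_i(a_{i+1})=\nu_{i+1}(a_{i+1})$ for $i<n$. Thus $\sigma_i$ and $\sigma_{i+1}$ agree on $a_{i+1}$ and on $f$, and hence on $b_{i+1}$.

Send
$$\ell\mapsto\exp\Big(\frac{\vartheta_0-k\lambda}{q_0}\,e_3\Big).$$
Then $c_0\mapsto\exp(\vartheta_0e_3)$, which is trivial if $F_0\not\subset\Sigma$. By (9) again, the remaining relations (3) hold as soon as
$$\Phi(r^2,\lambda,p):=\sum_{i=1}^n\theta_i-\frac{\vartheta_0-k\lambda}{q_0}=0.\tag{10}$$

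We compute $\Phi$ at $\lambda=0$. There $\mu=z=0$, so the vectors $\nu_i(a_i)$ and $\nu_i(a_{i+1})$ make the angle $\psi_i$. By (9), their third coordinates are $rh_i$ and $rh_{i+1}$. Therefore
$$\cos\psi_i=r^2h_ih_{i+1}+\sqrt{(1-r^2h_i^2)(1-r^2h_{i+1}^2)}\,\cos\theta_i,$$
and so
$$\theta_i=\psi_i+r^2\,\frac{2h_ih_{i+1}-(h_i^2+h_{i+1}^2)\cos\psi_i}{2\sin\psi_i}+O(r^4).$$
With (4), this gives
$$\Phi(0,0,p)=-K(\vartheta),\qquad\Phi(r^2,0,p^0)=Ar^2+O(r^4).\tag{11}$$

**Step 4: comparison with the Nil holonomy.** Substitute $\lambda=\varphi r^2$, so that each $\sigma_i$ takes values in $\mathcal G$. At $p^0$ we then have $\mu=O(r^3)$ and $z=d\cdot r^2+O(r^4)$. Hence $j\circ\sigma_i$ is the model holonomy conjugated by $j(G_i)$.

Let $I_i$ be the isometry taking the developing map of the model to $\operatorname{dev}$, and put $C_i=j(G_i)I_i^{-1}$. Both factors preserve the upward direction, so $C_i\in\mathrm{Nil}\rtimes SO(2)$. On $\Pi_i$ we have $j\circ\sigma_i=C_i\operatorname{hol}C_i^{-1}$, and $C_i$ matches the oriented axes of the horizontal meridians.

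We show that all $C_i=1$. By (6) and (9), for $j=i,i+1$ the oriented axis of $j(\sigma_i(a_j))$ has support number $h_j$, as does that of $\operatorname{hol}(a_j)$. Use the remaining freedom in $\operatorname{dev}$ to make the two oriented axes of $a_1$ coincide.

Suppose inductively that the two oriented axes of $a_i$ coincide. Then $C_i$ preserves this oriented horizontal line, so it is a translation along it. It also preserves the support number of the axis of $a_{i+1}$. The projections of these two axes are not parallel, because $0<\psi_i<\pi$. Hence $C_i=1$. In particular the two oriented axes of $a_{i+1}$ coincide, and the induction continues.

Thus $j\circ\sigma_i=\operatorname{hol}$ on every $\Pi_i$. Also $j$ sends the chosen image of $\ell$ to $\operatorname{hol}(\ell)$.

By construction, $\sigma_n(a_{n+1})$ is the conjugate of $\sigma_1(a_1)$ by $\exp(\sum\theta_i\,e_3)$. Since $\operatorname{hol}$ satisfies (3), the isometry $j(\exp(\Phi e_3))$ commutes with the half-turn $\operatorname{hol}(a_1)$. By (11), this isometry is the vertical translation by $A+\varphi\,\partial_\lambda\Phi(0,0,p^0)$. A half-turn about a horizontal line inverts vertical translations, so this number is zero. By (2),
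$$\partial_\lambda\Phi(0,0,p^0)=-A/\varphi=-|e|\neq0.\tag{12}$$

**Step 5: conclusion.** By (12), equation (10) has an analytic solution $\lambda=\Lambda(r^2,p)$. Statement (2) follows from (11) and (12). Substituting $\lambda=\Lambda$ defines $\rho$. Since $\Lambda(r^2,p^0)\equiv\varphi r^2$ modulo $r^3$, Step 4 gives (1) and $j(G_i)=I_i$.

It suffices to check (3) and (4) for one lift of each edge and vertex. For horizontal edges use (8) and (5). For $F_0$ take $G=1$, and for the other $F_i$ take $G=G_i$. For the two ends of $F_i$ take $G_i$ and $G_i\exp(ze_3)$. The conjugated stabilizers are then generated by $T_1,T_2$ and by $T_3,T_4$. ∎

## 5. From representations to cone manifolds

**Proposition 7.** *Let $(s,\tau,p)$ be sufficiently close to $(0,0,p^0)$, with $s>0$. Suppose that $u\in\mathbb R$ and that $Q_{s,\tau}$ divides $\mu(\cdot,p)+u$. Then $(M,\Sigma)$ has a cone structure of curvature $\tau$ with vertical angles $\vartheta$ and horizontal angles $\pi-uw_E$. It depends continuously on the parameters, and converges to $N$ after rescaling as $(s,\tau,p)\to(0,0,p^0)$.*

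*Proof.* **An affine triangulation.** The local models of $N$ are finite unions of affine wedges glued by affine maps, and the isometries of Nil are affine. So the charts of $N$ define a PL structure in which $\Sigma$ is a subpolyhedron. Choose a triangulation in which $\Sigma$ is a subcomplex and each simplex is linear in a wedge of some chart. Lift it to $\tilde N$. On each tetrahedron, $\operatorname{dev}$ is an orientation-preserving affine embedding.

**Moving the vertices.** Choose one vertex $x$ from each $\Pi$-orbit. If $x$ does not lie over $\Sigma$, its stabilizer is trivial, and we put $G_x=1$. Otherwise let $G_x$ be given by Proposition 6(3) or 6(4). Put
$$\bar x=j(G_x)^{-1}\operatorname{dev}x,\qquad X_x=R(G_x)(1,\bar x)\in\mathbb R^4 .$$
If $x$ lies over the interior of an edge of $\Sigma$, then $\bar x$ is on the corresponding coordinate axis. If $x$ lies over a trivalent vertex, then $\bar x=0$.

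Modulo $Q_{s,\tau}$ we have $\mu\equiv-u$. So the generators of $G_x^{-1}\rho(\operatorname{Stab}x)G_x$ are congruent to constant rotations, which in the edge case are rotations about that coordinate axis. By Lemma 5(3), $R(\rho(\operatorname{Stab}x))$ fixes $X_x$. We may therefore define
$$X_{\gamma x}=R(\rho(\gamma))X_x\qquad(\gamma\in\Pi).$$
Extend $X$ linearly over each simplex and projectivize. This gives an $R\circ\rho$-equivariant map $\operatorname{dev}'$.

On any fixed finite set of tetrahedra, $\operatorname{dev}'$ is given by formulas that are analytic in $(s^2,\tau,p)$ on a full neighbourhood of $(0,0,p^0)$. At that point they reduce to $\operatorname{dev}$. Hence on each such tetrahedron
$$\|\operatorname{dev}'-\operatorname{dev}\|_{C^1}=O\big(s^2+|\tau|+|p-p^0|\big).\tag{13}$$

There are finitely many orbits of tetrahedra. So for parameters near $(0,0,p^0)$, each tetrahedron becomes a nondegenerate, positively oriented geodesic tetrahedron for $\mathsf m_{s,\tau}$. By Lemma 5(2) the face pairings are isometries. Gluing gives a cone metric of curvature $\tau$ on $M$.

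**The cone angles.** Consider an edge of the triangulation. Let $\Theta$ be its total angle in the new metric and $\Theta^0$ its total angle in $N$. Lift the edge, and develop the consecutive tetrahedra around it, from a face to the image of that face under the positive meridian. (The meridian is trivial if the edge is not in $\Sigma$.) This gives a chain of positively turning wedges about a line.

By Proposition 6(3) and Lemma 5, the meridian acts as the rotation about this oriented line through the prescribed angle, namely $\pi-uw_E$, $\vartheta_i$ or $2\pi$. So $\Theta$ is congruent to the prescribed angle modulo $2\pi$.

The total angle of a chain of wedges can be measured with any inner product on the quotient of $\mathbb R^3$ by the direction of the line. Whether it is less than, equal to or greater than a given multiple of $\pi$ does not depend on this choice, because linear maps commute with $-1$. Measured with the standard Euclidean metric in the coordinates $x$, the total angle for $\operatorname{dev}'$ tends to that for $\operatorname{dev}$, by (13). Hence, if $\Theta^0$ lies strictly between two multiples of $\pi$, then so does $\Theta$ for parameters near $(0,0,p^0)$. Taking the closest such multiples gives $|\Theta-\Theta^0|<\pi$.

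The prescribed angle tends to $\Theta^0$ and is congruent to $\Theta$ modulo $2\pi$, so it equals $\Theta$. In particular, edges outside $\Sigma$ are nonsingular. The link of a vertex outside $\Sigma$ is then a smooth 2-sphere of curvature one, so such vertices are nonsingular too.

Continuity is clear from the construction. Convergence after rescaling is (13), since the coordinates $x$ differ from the standard projective coordinates by a map $\operatorname{diag}(a,a,b)$. ∎

## 6. Proofs of Theorems 2 and 3

### Proof of Theorem 2

By Proposition 7, we need pairs of small zeros $s\pm t$ of $\mu(\cdot,p)+u$, counted with multiplicity, such that $s>0$ and $\tau=t^2$ is real.

The function $\mu$ is odd in $r$, and $\mu(r,p^0)=\varphi r^3(1+O(r^2))$. Choose a small $r_0>0$, then a small $\varepsilon$ and a small ball $U$ about $p^0$. By Rouché's theorem and continuity, we may arrange that for $p\in U$ and $|u|<\varepsilon$:

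- $\mu+u$ has exactly three zeros in $|r|<r_0$;
- $\partial_r^3\mu>0$ on $[-r_0,r_0]$, and $\mu(r_0,p)>\varepsilon$;
- the parameters $|s|,|t|\le r_0$ are small enough for Proposition 7.

The three zeros tend to $0$ as $(u,p)\to(0,p^0)$. The function $\mu$ is strictly convex on $[0,r_0]$. Define
$$u_*(p)=-\min_{[0,r_0]}\mu(\cdot,p),$$
and shrink $U$ so that $u_*<\varepsilon$. We have $u_*>0$ exactly when $\Lambda(0,p)<0$, which for small $U$ means $K>0$. In that case Proposition 6(2) gives
$$|e|\,\mu=-(1+o(1))Kr+(A+o(1))r^3,$$
with the corresponding expansion for $\partial_r\mu$. So the minimum occurs at $r_*\sim\sqrt{K/3A}$, and $u_*\sim2Kr_*/(3|e|)$. This is the stated asymptotic formula.

**The case $u>u_*$.** There is no zero in $[0,r_0]$. By concavity there is exactly one in $[-r_0,0]$, and it is simple. The other two zeros are non-real conjugates $s\pm t$, so $\tau<0$.

Here $s\ne0$, because $\mu$ is imaginary on the imaginary axis and $u\neq0$. For $p=p^0$ and small $u$, these zeros are
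$$(u/\varphi)^{1/3}\exp(\pm i\pi/3)\,\big(1+O(u^{2/3})\big),\tag{14}$$
so $s>0$ there. The region $\{u_*(p)<u<\varepsilon\}$ is connected, so $s>0$ throughout it. This proves (a).

**The case $u=u_*>0$.** The point $r_*>0$ is a double zero. Take $(s,\tau)=(r_*,0)$. This proves (b).

**The case $0\le u<u_*$.** There are two distinct zeros in $[0,r_0)$. They give $s>0$ and $\tau>0$.

**The case $-u_*\le u<0$.** Let $r_+$ be the positive zero of $\mu$. By oddness and convexity, the zeros of $\mu+u$ satisfy
$$-r_+<r_1\le r_2<0<r_+<r_3,$$
with $r_1=r_2$ exactly when $u=-u_*$. Both pairs $\{r_1,r_3\}$ and $\{r_2,r_3\}$ give $s>0$ and $\tau>0$, and they merge as $u\downarrow-u_*$. This completes (c) and gives the two structures in (d).

It remains to show that these two structures are not isometric when $r_1\neq r_2$. Scale both to curvature one, and take $t>0$. For both we have $s+t=r_3$ and $r_3/2<t<r_3$. By (13), their horizontal edges have length comparable to $r_3$, while their vertical edges have length $o(r_3)$. So for small $r_0$ and $U$, an isometry between them would preserve the union of the horizontal edges.

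The length of this union is $t\,\mathcal L(s,t^2,p)$, where $\mathcal L$ is its length in $\mathsf m_{s,\tau}$. The formulas for $\operatorname{dev}'$ define $\mathcal L$ on a full neighbourhood of $(0,0,p^0)$. It is analytic and positive there, because horizontal segments have nonzero projection to $\mathbb R^2$. The function
$$t\mapsto t\,\mathcal L(r_3-t,t^2,p)$$
has derivative $\mathcal L(0,0,p^0)+o(1)>0$ on $[0,r_3]$. The two structures have different values of $t$, so their horizontal lengths differ. This proves (d). ∎

### Proof of Theorem 3

By (2), $\delta=(u/\varphi)^{1/3}$. So (14) gives
$$2s=\delta\,(1+O(\delta^2)),\qquad|\tau|=\tfrac34\delta^2\,(1+O(\delta^2)).$$
The metric of $C_u$ is $|\tau|\,\mathsf m_{s,\tau}$. Write $|v|_s^2=v_1^2+v_2^2+4s^2v_3^2$. On a bounded subset of $\mathbb R^3$, as quadratic forms,
$$\mathsf m_{s,\tau}=(1+O(\delta^2))\,|\cdot|_s^2,\qquad g_P+4s^2\omega^2=(1+O(\delta))\,|\cdot|_s^2 .$$

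On a fixed lift of each tetrahedron put $F=\operatorname{dev}'\circ\operatorname{dev}^{-1}$. By (13), $dF=I+O(\delta^2)$. Since $|v|\le|v|_s/(2s)$,
$$|dF(v)-v|_s=O(\delta^2)\,|v|=O(\delta)\,|v|_s .$$
This proves the bi-Lipschitz statement.

If $v$ is tangent to a horizontal edge, then $|dF(v)|_s$ is $1+O(\delta^2)$ times the length of the projection of $v$ to $\mathbb R^2$, which is its Nil length. For a vertical edge,
$$|dF(e_3)|_s^2=4s^2(1+O(\delta^2))+O(\delta^4).$$
These give the length formulas.

Finally, $\det dF=1+O(\delta^2)$, the Nil volume form is $dx_1dx_2dx_3$, and $\operatorname{vol}N=A\varphi$. Hence
$$\operatorname{vol}C_u=|\tau|^{3/2}\cdot2s\cdot A\varphi\,(1+O(\delta^2))=\frac{3\sqrt3}8\,\delta^4\frac{A^2}{|e|}\,(1+O(\delta^2)),$$
which is the stated formula. ∎

## 7. Orbifolds and the Whitehead link

### Proof of Theorem 1

A closed Nil orbifold is orientable, and the vertical lines give it a Seifert fibration over a Euclidean 2-orbifold, with $e\neq0$ [Sc, BS]. Of the seventeen closed Euclidean 2-orbifolds, exactly the seven listed have corners. Each of these is a disc with mirror boundary and at most one cone point.

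**(1) ⇒ (3).** Take for $\vartheta^0$ the orbifold angles. The given metric is a Nil cone structure over a polygon $P$. By Theorem 2, it suffices to find positive weights $w$ with $P=P(w)$.

For the first five bases, $P$ is unique up to scale, so constant weights suffice.

For $\ast2222$ and $2{\ast}22$, every corner has order two. At such a corner there are two possibilities. Either $F_i\subset\Sigma$, and the horizontal edges end there. Or $q_i=2$, and (1) shows that each horizontal edge returns over the side from which it arrived. Thus each horizontal edge lies over a single side. Positive weights therefore realize arbitrary positive values of the $h_j$, and hence every $P$.

**(3) ⇒ (2)** is immediate.

**(2) ⇒ (1).** Suppose that the base has no corner. Then $\Sigma$ is a link, possibly empty. The preimage of a collar of a mirror circle is a solid torus in which $\Sigma$ is a closed 2-braid, and the exterior of such a braid is Seifert fibred. The rest of $M$ is Seifert fibred, with the remaining components of $\Sigma$ as fibres. So the exterior of $\Sigma$ is a graph manifold, and has no complete hyperbolic metric of finite volume.

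But Kojima [Koj] proved that the nonsingular part of a closed orientable hyperbolic cone manifold, singular along a link, always has such a metric. So (2) fails. ∎

**Which deformations are covered.** For the first five bases, unfolding the cone point gives a triangle or a square, and every nonzero $w\ge0$ is admissible. By compactness of the simplex of weights, Theorem 2 covers all nontrivial small decreases of the horizontal angles. For the two rectangular bases, every $w>0$ is admissible.

In all these cases the cone angles are at most $\pi$. By [W2], $C_u$ is then the *only* hyperbolic cone structure with its angles, so Theorem 3 describes the only possible collapse. For example, with equal weights over $\ast2222$, the rescaled limit must be a square.

**The hypothesis missing in [P1].** Let $V$ be a solid torus containing a connected closed 2-braid $\Sigma$. Glue it to a Seifert manifold over a disc with two exceptional fibres of multiplicity two, identifying the meridian of $V$ with the fibre. Giving $\Sigma$ order two produces a Seifert orbifold over $22\ast$. Twisting the gluing along the fibre changes $e$ by integers, so we may assume $e\ne0$.

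This is a Nil orbifold whose singular locus is a transverse knot. By Theorem 1 it has no hyperbolic cone structure. So Theorem A of [P1] needs the assumption that the base has a corner. The point is [P1, Lemma 10.2], whose proof requires the point group to act irreducibly on $\mathbb R^2$. With that assumption, Theorem A is a special case of Theorems 2 and 3.

### Proof of Corollary 4

The Whitehead link consists of a closed-up clasp in an unknotted solid torus $V$, together with the core of the complementary solid torus. The clasp is a rational tangle with denominator two. So the Montesinos fibration, also used in [P1, §9], has $n=1$, $q_1=2$ and $q_0=1$. The clasp component is horizontal, the other component is $F_0$, and $F_1\not\subset\Sigma$.

The cover $\hat M$ is $S^3$ with its $(2,1)$ Seifert fibration, in which $F_0$ lifts to the torus link $T(4,2)$; compare [PW, §9]. Hence $|e|=1/4$.

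We have $\beta_1=\pi/2$ and $K=\vartheta_0-\pi/2$. For $w=1$ we get $h_1=2$ and $A=4$. Apply Theorem 2 with $\vartheta_0=\pi/2+\kappa$ and $\alpha=\pi-u$. It gives $u_*\sim4\kappa^{3/2}/(3\sqrt3)$, and part (d) gives the two structures.

Every neighbourhood of their common limit at $\alpha=\pi+u_*$ contains two non-isometric structures with the same cone angles. So the angles are not local coordinates there. ∎

## References

- [BS] F. Bonahon, L. Siebenmann, *The classification of Seifert fibred 3-orbifolds*, London Math. Soc. Lecture Note Ser. 95 (1985), 19–85.
- [D] J. Danciger, *A geometric transition from hyperbolic to anti-de Sitter geometry*, Geom. Topol. 17 (2013), 3077–3134.
- [G] M. S. Gill, *2-linearizability of geometric 3-manifold groups over commutative rings*, arXiv:2608.01532.
- [H] C. Hodgson, *Degeneration and regeneration of geometric structures on three-manifolds*, thesis, Princeton University, 1986.
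- [HPS] M. Heusener, J. Porti, E. Suárez, *Regenerating singular hyperbolic structures from Sol*, J. Differential Geom. 59 (2001), 439–478.
- [Koj] S. Kojima, *Deformations of hyperbolic 3-cone-manifolds*, J. Differential Geom. 49 (1998), 469–516.
- [Kol] A. Kolpakov, *Examples of rigid and flexible Seifert fibred cone-manifolds*, arXiv:1004.2376.
- [P1] J. Porti, *Regenerating hyperbolic cone structures from Nil*, Geom. Topol. 6 (2002), 815–852.
- [P2] J. Porti, *Regenerating hyperbolic cone 3-manifolds from dimension 2*, Ann. Inst. Fourier 63 (2013), 1971–2015.
- [PW] J. Porti, H. Weiss, *Deforming Euclidean cone 3-manifolds*, Geom. Topol. 11 (2007), 1507–1538.
- [S] J.-M. Schlenker, *Dihedral angles of convex polyhedra*, Discrete Comput. Geom. 23 (2000), 409–417.
- [Sc] P. Scott, *The geometries of 3-manifolds*, Bull. London Math. Soc. 15 (1983), 401–487.
- [W1] H. Weiss, *Local rigidity of 3-dimensional cone-manifolds*, J. Differential Geom. 71 (2005), 437–506.
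- [W2] H. Weiss, *Global rigidity of 3-dimensional cone-manifolds*, J. Differential Geom. 76 (2007), 495–523.
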